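# Loeper's principle for C¹ costs and the redundancy of the nondegeneracy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeper and Trudinger showed that a weak form A3v of the Ma–Trudinger–Wang condition implies the global convexity theory of optimal transport, provided the cost is $C^2$, bi-twisted and nondegenerate. We prove their theorem for $C^{1,1}$ costs without assuming nondegeneracy. In dimension $n\ge2$ nondegeneracy becomes a conclusion: the mixed Hessian exists everywhere, is invertible, and is locally Hölder continuous of every exponent below 1. For costs that are only $C^1$, we show that the local and global Loeper principles are equivalent, and that they hold exactly when A3v holds together with a first-order equicontinuity condition.

## 1. Introduction

### Setting

Let $X,Y\subset\mathbb R^n$ be nonempty open sets and $c:X\times Y\to\mathbb R$ a cost. Put
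$$b=-c,\qquad P_x(y)=b_x(x,y),\qquad Q_y(x)=b_y(x,y),\qquad h_{y,z}=b(\cdot,z)-b(\cdot,y).$$
Our only standing hypothesis is the following.

**(H)** $c\in C^1(X\times Y)$, and all the maps $P_x:Y\to\mathbb R^n$ and $Q_y:X\to\mathbb R^n$ are injective with convex image.

This is the bi-twist condition A1 together with mutual $c$-convexity of the domains. The nondegeneracy condition **A2**, $\det c_{xy}\neq0$, is not assumed.

For $x_0\in X$ and $y,z,w\in Y$ with $P_{x_0}z\in[P_{x_0}y,P_{x_0}w]$, consider the inequality
$$h_{y,z}(x)-h_{y,z}(x_0)\le\max\{0,\ h_{y,w}(x)-h_{y,w}(x_0)\}+R(x).\tag{1}$$
Each of the next three conditions requires (1) for all such $x_0,y,z,w$.

- **A3v:** $R(x)=o(|x-x_0|^2)$ as $x\to x_0$.
- **(L$_{\rm loc}$):** $R=0$ in some neighbourhood of $x_0$.
- **(L):** $R=0$ in $X$. This is Loeper's principle.

No uniformity in $x_0,y,z,w$ is required in the first two conditions. Exchanging the roles of $X$ and $Y$ in (L) gives its dual.

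- **(L\*):** every $h_{y,z}\circ Q_y^{-1}$ is quasiconvex, that is, has convex sublevel sets.

Write $\operatorname{dir}v=v/|v|$. For $y\ne z$ the gradient $\nabla h_{y,z}(x)=P_xz-P_xy$ never vanishes, so $\nu_{y,z}=\operatorname{dir}\nabla h_{y,z}$ is defined. We introduce one more condition.

- **(D):** for each compact $K\subset Y$, the family $\{\nu_{y,z}: y,z\in K,\ y\neq z\}$ is equicontinuous at every point of $X$.

A *local $c$-support* of $\phi$ at $x_0$ is a function $b(\cdot,y)+\text{const}$, with $y\in Y$, that equals $\phi$ at $x_0$ and lies below $\phi$ near $x_0$. As in [LT2], a *locally $c$-convex* function is a continuous function with a local $c$-support at every point.

### Previous results

For $C^4$ costs with A1 and A2, the equivalence of (L) with the weak form of the condition of Ma, Trudinger and Wang [MTW] is due to Loeper [L]. Direct proofs were given by Kim and McCann [KM] and by Trudinger and Wang [TW].

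Loeper and Trudinger [LT1, Theorem 1.2] proved that (H), **$c\in C^2$**, **A2** and A3v imply (L\*), connectedness of contact sets, and global $c$-convexity of locally $c$-convex functions. In [LT2] they extended this to $C^2$ generating functions, again under A2. They note there that A3v can be formulated for $C^1$ functions satisfying only A1.

Rankin [R] gave another characterization for $C^2$ costs. Jeong [J1, J2] showed that the global condition (L) is equivalent to other global conditions, including the quantitative quasiconvexity of Guillen and Kitagawa [GK], when $c_{xy}$ is continuous and invertible. The recent preprint [O] treats a different local-to-global problem, caused by the cut locus of a smooth Riemannian metric. To my knowledge, [LT1, LT2] have the weakest smoothness hypotheses so far for passing from A3v to the global theory.

### New results

**Theorem 1.** *Assume (H). Then*
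$$\text{(L}_{\rm loc})\iff\text{(L)}\iff\text{(L}^*)\iff\text{A3v and (D)}.$$
*If these conditions hold, then:*

1. *For every $c$-convex $\phi$, with $\phi^c(y)=\sup_x\{b(x,y)-\phi(x)\}$, the contact sets $\{x:\phi(x)+\phi^c(y)=b(x,y)\}$ and $\{y:\phi(x)+\phi^c(y)=b(x,y)\}$ have convex images under $Q_y$ and $P_x$ respectively. In particular they are connected.*
2. *Every local $c$-support of a locally $c$-convex function is a global support. Hence such a function is $c$-convex.*

**Theorem 2.** *Assume (H) and A3v. Then (D), and hence every conclusion of Theorem 1, holds in each of the following cases.*

*(a) $c_x(x,y)$ is locally Lipschitz in $x$, locally uniformly in $y$.*

*(b) $c_{xy}$ exists and is continuous and invertible.*

**Theorem 3.** *Assume (H) and $n\ge2$.*

*(a) Suppose (L) holds. Then there is a continuous map $M:X\times Y\to GL_n(\mathbb R)$ such that, wherever $P_x$ is differentiable at $y$, its derivative is a nonnegative multiple of $M(x,y)$. For every $s<\infty$, the maps $P_x$ and $P_x^{-1}$ are in $W^{1,s}_{\rm loc}$, locally uniformly in $x$. The dual statements hold for $Q_y$.*

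*(b) Suppose $c\in C^{1,1}_{\rm loc}(X\times Y)$ satisfies A3v. Then $c_{xy}$ exists and is invertible at every point of $X\times Y$. It belongs to $W^{1,s}_{\rm loc}$ for every $s<\infty$, and so to $C^{0,\alpha}_{\rm loc}$ for every $\alpha<1$.*

Thus the theorem of [LT1] remains true with $C^2$ weakened to $C^{1,1}_{\rm loc}$ and A2 deleted. For $n\ge2$, A2 follows from the remaining hypotheses. The cost $(x-y)^4$ on $\mathbb R\times\mathbb R$ shows that this last statement fails for $n=1$.

For general $C^1$ costs, (D) is necessary by Theorem 1. I do not know whether it always follows from A3v.

**Example** (a nonsmooth version of an example in [MTW]). Let $X=Y=\mathbb R^n$ and $b=x\cdot y+f(x)g(y)$, where $f,g$ are convex, $C^1$ and $\frac12$-Lipschitz. By the contraction principle, $P_x$ and $Q_y$ are bijections of $\mathbb R^n$. With $v=\nabla f(x_0)$ and $p=P_{x_0}y$,
$$b(x,y)-b(x_0,y)=(x-x_0)\cdot p+\big(f(x)-f(x_0)-v\cdot(x-x_0)\big)\,g(P_{x_0}^{-1}p).$$
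The function $g\circ P_{x_0}^{-1}$ has the convex epigraph $\{(p,t):g(p-tv)\le t\}$. So the right side is convex in $p$, and (L) holds.

Here $b_{xy}=I+\nabla f\otimes\nabla g$. Hence $c_{xy}$ need not be Hölder continuous in Theorem 3(a), and need not be $C^1$ in Theorem 3(b).

## 2. Preliminaries

By invariance of domain, $(x,y)\mapsto(x,P_xy)$ is a homeomorphism onto an open set, and likewise for $Q$. In particular $P_x$ and $Q_y$ are open maps.

Suppose $y_k\ne z_k$ both tend to $y$ and $\operatorname{dir}(z_k-y_k)\to\eta$. Continuity of $b_y$ gives
$$\frac{h_{y_k,z_k}}{|z_k-y_k|}\longrightarrow\eta\cdot Q_y\quad\text{locally uniformly in }X.\tag{2}$$
This is the form of the "$c$-hyperplane lemma" of [LT1] that we use.

**Lemma 4.** *Suppose $\sum_{i=1}^k\lambda_i\nabla h_{y,z_i}(x_0)=0$, with $\lambda_i\ge0$ not all zero. Under A3v,*
$$\max_i\{h_{y,z_i}(x)-h_{y,z_i}(x_0)\}\ge-o(|x-x_0|^2).$$
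*Under (L$_{\rm loc}$), the left side is nonnegative near $x_0$.*

*Proof.* Put $F_x(w)=b(x,w)-b(x_0,w)$. Then (1) reads $F_x(z)\le\max\{F_x(y),F_x(w)\}+R(x)$. The hypothesis says that $P_{x_0}y$ lies in the convex hull of the points $P_{x_0}z_i$. Since $P_{x_0}(Y)$ is convex, induction on $k$ bounds $F_x(y)$ by $\max_iF_x(z_i)$ plus finitely many error terms. ∎

**Lemma 5.** *Let $f$ be continuous on an open convex set. Suppose that on some ball about each point $q$ there is a continuous $g\le f$ with $g(q)=f(q)$, where $g$ is either constant, or quasiconvex without local minima. Then $f$ is quasiconvex, and every local minimum of $f$ is global.*

*Proof.* Let $q_t$, $0\le t\le1$, parametrize a segment, and let $m=\max_tf(q_t)$. We claim that if $m$ is attained at some $t\in(0,1)$, then $f(q_1)=m$.

Otherwise let $t^*\in(0,1)$ be the last maximum point, and take $g$ at $q_{t^*}$. For $t$ slightly larger than $t^*$ we have $g(q_t)<m$. So $g$ is not constant, and these $q_t$ lie in the open convex set $S=\{g<m\}$. For $t$ slightly smaller than $t^*$ we have $g(q_t)\le m$. These $q_t$ lie in $\overline S$, because $g$ has no local minima. Hence $q_{t^*}\in S$, a contradiction.

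The claim gives quasiconvexity. If $q_0$ is a local minimum, the maximum over any segment $[q_0,q_1]$ is attained at an interior point. The claim then gives $f(q_1)\ge f(q_0)$. ∎

## 3. The local Loeper principle implies the global one

The argument in [TW, LT1] enlarges sublevel sets until two components touch. We replace it by a minimax argument that uses only first derivatives. The fact that a mountain pass cannot consist only of local minima is familiar from Pucci and Serrin [PS].

**Proposition 6.** *(L$_{\rm loc}$) implies (L\*).*

*Proof.* Let $h=h_{y,z}$ and $q=Q_y$. Suppose that $q(x_*)$ lies on the segment $[q(x_0),q(x_1)]$ and
$$\max\{h(x_0),h(x_1)\}<\sigma<h(x_*).$$
Let $\Gamma$ be the preimage of this segment under $q$.

Choose a closed rectangular box $\Pi=\bigcap_{i=1}^{2n}\{p:\eta_i\cdot p\le a_i\}\subset q(X)$ that contains the segment in its interior and has one axis parallel to it. Take it so thin that $h\circ q^{-1}>\sigma$ on the orthogonal cross-section through $q(x_*)$. Put $K=q^{-1}(\Pi)$.

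The function $\max_i(\eta_i\cdot q-a_i)$ vanishes on $\partial K$ and is at most $-2\delta$ on $\Gamma$, for some $\delta>0$. By (2), for small $\varepsilon>0$ the function
$$g=\max_i\big(\varepsilon^{-1}h_{y,y+\varepsilon\eta_i}-a_i+\delta\big)$$
is negative on $\Gamma$ and positive on $\partial K$. For large $\Lambda$, the function $f=\max\{h-\sigma,\Lambda g\}$ therefore satisfies
$$f(x_0),f(x_1)<0,\qquad\max_\Gamma f<\min_{\partial K}f.$$

We have $f=\max_jf_j$ for finitely many functions $f_j=\mu_jh_{y,z_j}+\text{const}$, with $\mu_j>0$. Call $j$ *active* at $x$ if $f_j(x)=f(x)$. Call $x$ *critical* if $0$ is a convex combination of the active gradients $\nabla f_j(x)$. The critical set is closed. At a noncritical point, separation gives a vector $v$ with $\nabla f_j(x)\cdot v<0$ for all active $j$. So local minima are critical. Conversely, critical points are local minima by Lemma 4.

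Minimize $\max_Cf$ over the compact connected sets $C\subset K$ that contain $x_0$ and $x_1$. This family is compact in the Hausdorff metric, so a minimizer $C$ exists. Let $m$ be the minimal value. Since $q(C)$ meets the cross-section, $m>0$. Comparison with $\Gamma$ gives $C\subset\operatorname{int}K$.

Let $Z$ be the set of critical points in $T=C\cap\{f=m\}$. It is closed. It is also open in $C$: near a point of $Z$ we have $f\ge m$, so nearby points of $C$ are local minima with value $m$. Since $C$ is connected and $x_0\notin Z$, the set $Z$ is empty.

A partition of unity now gives a continuous vector field $V$, vanishing at $x_0$ and $x_1$, such that $\nabla f_j\cdot V<0$ on $C\cap\{f_j=m\}$ for every $j$. By compactness, for small $t>0$ the connected set $(\mathrm{id}+tV)(C)$ lies in $K\cap\{f<m\}$. It contains $x_0$ and $x_1$, contradicting minimality. ∎

Hypothesis (H) is symmetric in $X$ and $Y$. So the dual of Proposition 6 shows that (L\*) implies (L). Therefore **(L$_{\rm loc}$), (L) and (L\*) are equivalent.**

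*Proof of conclusions 1 and 2 of Theorem 1.* Write $\phi=\sup_z\{b(\cdot,z)-\psi(z)\}$. If the first contact set is nonempty, it equals $\bigcap_z\{h_{y,z}\le\psi(z)-\phi^c(y)\}$. Its image under $Q_y$ is convex by (L\*). The second contact set equals
$$\bigcap_{x'}\{y:b(x',y)-b(x,y)\le\phi(x')-\phi(x)\},$$
and its image under $P_x$ is convex by (L).

If $\phi$ is locally $c$-convex, apply Lemma 5 to $f=(\phi-b(\cdot,y))\circ Q_y^{-1}$. The local supports of $\phi$ supply the functions $g=h_{y,z}\circ Q_y^{-1}+\text{const}$. Thus every local minimum of $\phi-b(\cdot,y)$ is global. ∎

## 4. Necessity of (D)

**Proposition 7.** *Assume (L). For each $(\bar x,\bar y)\in X\times Y$ and each unit vector $\eta$, there is a unit vector $\pi(\eta)=\pi_{\bar x,\bar y}(\eta)$ such that*
$$x_k\to\bar x,\quad y_k,z_k\to\bar y,\quad\operatorname{dir}(z_k-y_k)\to\eta\quad\Longrightarrow\quad\nu_{y_k,z_k}(x_k)\to\pi(\eta).\tag{3}$$
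*It satisfies*
$$\pi(\eta)\cdot\xi>0\quad\Longrightarrow\quad\eta\cdot\big(Q_{\bar y}(\bar x+t\xi)-Q_{\bar y}\bar x\big)>0\ \text{ for small }t>0.\tag{4}$$
*Moreover, property (3) by itself implies (D).*

*Proof.* Take sequences as in (3), and pass to a subsequence along which $\nu_k=\nu_{y_k,z_k}(x_k)$ converges to some $\pi$. Put $\ell=\eta\cdot(Q_{\bar y}-Q_{\bar y}\bar x)$.

For a small fixed $\rho>0$ and large $k$, define $w_k$ by $P_{x_k}w_k=P_{x_k}y_k+\rho\nu_k$. Then $w_k\to w$, where $\nabla h_{\bar y,w}(\bar x)=\rho\pi$. Eventually $P_{x_k}z_k\in[P_{x_k}y_k,P_{x_k}w_k]$, so (L) gives
$$h_{y_k,z_k}(x)-h_{y_k,z_k}(x_k)\le\max\{0,\ h_{y_k,w_k}(x)-h_{y_k,w_k}(x_k)\}.$$
At each point of the open set $\{h_{\bar y,w}<h_{\bar y,w}(\bar x)\}$ the right side is eventually zero. By (2), $\ell\le0$ on this set. Since $\ell$ is an open map, in fact $\ell<0$ there.

Thus $\pi\cdot\xi<0$ implies $\ell(\bar x+t\xi)<0$ for small $t>0$. Exchanging $y_k$ and $z_k$ shows that $\pi\cdot\xi>0$ implies $\ell(\bar x+t\xi)>0$ for small $t>0$. Two distinct unit vectors $\pi,\pi'$ cannot both have these properties, as $\xi=\pi-\pi'$ shows. Since $\ell$ depends only on $\bar x,\bar y,\eta$, this proves (3) and (4).

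If (D) failed, there would be $x_k\to\bar x$ and convergent sequences $y_k\ne z_k$ in a compact subset of $Y$ with $|\nu_{y_k,z_k}(x_k)-\nu_{y_k,z_k}(\bar x)|$ bounded away from zero. By continuity of $b_x$, the sequences $y_k$ and $z_k$ have the same limit. Pass to a subsequence on which $\operatorname{dir}(z_k-y_k)$ converges. Applying (3) to $x_k$ and to the constant sequence $\bar x$ gives a contradiction. ∎

## 5. A substitute for nondegeneracy

In this section $n\ge2$. We begin with a standard inequality of Korn type. Let $T$ be a smooth map on $\mathbb R^n$ with values either in the linear forms or in the quadratic forms on $\mathbb R^n$. We identify these with vectors and symmetric matrices. Set
$$\mathcal KT(p)=\max\{|\partial_\eta T(p)(\xi)|:\ |\xi|=|\eta|=1,\ \xi\perp\eta\}.$$

**Lemma 8.** *If $T$ has compact support and $1<s<\infty$, then $\|DT\|_{L^s}\le C(n,s)\|\mathcal KT\|_{L^s}$.*

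*Proof.* Choose finitely many orthonormal pairs $(\xi_j,\eta_j)$ such that the functionals $DT\mapsto\partial_{\eta_j}T(\xi_j)$ span the same space as those given by all orthonormal pairs. The operator $LT=(\partial_{\eta_j}T(\xi_j))_j$ has symbol $S(\zeta)a=((\zeta\cdot\eta_j)a(\xi_j))_j$.

Suppose $\zeta\ne0$ and $S(\zeta)a=0$. Then $(\zeta\cdot\eta)a(\xi)=0$ for all orthonormal pairs. So $a(\xi)=0$ whenever $\xi$ is not parallel to $\zeta$, and hence $a=0$.

It follows that $DT$ is obtained from $LT$ by the Fourier multiplier $\zeta\otimes(S^{\mathsf T}S)^{-1}S^{\mathsf T}$. This multiplier is homogeneous of degree zero and smooth away from the origin. It is bounded on $L^s$ by Mikhlin's theorem. ∎

For $0<\varepsilon<1$, call a continuous map $\Psi$ between subsets of $\mathbb R^n$ **$\varepsilon$-straight** if, for all $p\ne p'$, the vector $\Psi(p')-\Psi(p)$ is nonzero and makes an angle at most $\varepsilon$ with $p'-p$. Averages and inverses of such maps are $\varepsilon$-straight. They are $\delta$-monotone in the sense of Kovalev [K]. The next lemma is an instance of the higher integrability of nearly conformal maps, which goes back to Bojarski and Reshetnyak.

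**Lemma 9.** *For $1<s<\infty$ there is $\varepsilon(n,s)>0$ such that every bounded $\varepsilon(n,s)$-straight map $\Psi$ on an open set $U$ belongs to $W^{1,s}_{\rm loc}(U)$, and*
$$\|D\Psi\|_{L^s(U')}\le C(n,s,U',U)\sup_U|\Psi|\qquad\text{for }U'\Subset U.$$

*Proof.* Mollification preserves straightness, so we may assume that $\Psi$ is smooth. Then $\mathcal K\Psi\le\varepsilon|D\Psi|$. Apply Lemma 8 to $\chi\Psi$, where $\chi$ is a cutoff equal to 1 on $U'$. This gives
$$\|\chi D\Psi\|_{L^s}\le C(n,s)\,\varepsilon\,\|\chi D\Psi\|_{L^s}+C(n,s,\chi)\sup|\Psi|.$$
For small $\varepsilon$ the first term on the right can be absorbed. ∎

We also use the area formula of Marcus and Mizel [MM]: if $\Psi\in W^{1,s}_{\rm loc}$, with $s>n$, is continuous and injective, then
$$|\Psi(A)|=\int_A|\det D\Psi|\quad\text{for measurable }A.\tag{5}$$

**Lemma 10.** *Assume (D). Fix $\bar x\in X$ and a compact set $K\subset Y$. Define a measure on $Y$ by $\mu(A)=|P_{\bar x}(A\cap K)|$. There are a closed ball $N\subset X$ centred at $\bar x$ and a constant $C$ such that, for all distinct $x,\tilde x\in N$ and all $t>0$,*
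$$\mu^{\otimes(n+1)}\big\{(w_0,\dots,w_n):\ |h_{w_0,w_i}(\tilde x)-h_{w_0,w_i}(x)|\le t|\tilde x-x|\ \text{ for }1\le i\le n\big\}\le Ct^n.$$

*Proof.* Let $W=P_{\bar x}(K)$, and let $W_j$ be its open $jd$-neighbourhood. Choose $d>0$ so that $\overline{W_3}\subset P_{\bar x}(Y)$. Put $\varepsilon=\varepsilon(n,n(n+1))$.

By (D) and continuity, we can choose $N$ so that for $x\in N$ the map $P_x\circ P_{\bar x}^{-1}$ is $\varepsilon$-straight on $W_3$ and is within $d/2$ of the identity there. The average
$$\Phi=\int_0^1P_{x+\tau(\tilde x-x)}\circ P_{\bar x}^{-1}\,d\tau$$
has the same two properties. In particular $\Phi(W)\subset W_1$. For $p'\in W_2$, Brouwer's theorem gives a fixed point of $p\mapsto p'+p-\Phi(p)$ in $\overline B_d(p')$. So $W_2\subset\Phi(W_3)$.

Lemma 9, applied to $\Phi^{-1}$ on $W_2$, bounds $\det D\Phi^{-1}$ in $L^{n+1}(W_1)$. By (5), the image under $\Phi$ of Lebesgue measure on $W$ has a density that is supported in $W_1$ and bounded in $L^{n+1}$, uniformly in $x,\tilde x$.

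Now let
$$G(w)=\frac{b(\tilde x,w)-b(x,w)}{|\tilde x-x|}=\operatorname{dir}(\tilde x-x)\cdot\Phi(P_{\bar x}w).$$
By Fubini's theorem and Hölder's inequality, the measure $G_\#\mu$ on $\mathbb R$ has a density $\varrho$ with $\|\varrho\|_{L^{n+1}}\le C$. The set in the statement is $\{|G(w_i)-G(w_0)|\le t\text{ for all }i\}$. Its measure is
$$\int\varrho\,(\varrho*\mathbf 1_{[-t,t]})^n\le(2t)^n\|\varrho\|_{L^{n+1}}^{n+1}.\qquad∎$$

## 6. Removing the error term

The following proposition completes the proof of Theorem 1. The idea is to approximate a $c$-segment by curves along which $n-1$ functions $h_{y,z_i}$ are constant. A3v forces any interior maximum of $h_{y,z}$ on such a curve to be flat to second order. Lemma 10 shows that flat maxima cannot persist over an open set of parameters.

**Proposition 11.** *A3v and (D) imply (L\*).*

*Proof.* Fix $y\ne z$, and put $h=h_{y,z}$ and $q=Q_y$. If $n=1$, then $h\circ q^{-1}$ is strictly monotone. So let $n\ge2$. By Lemma 5 with $g=f$, it suffices to prove that $h\circ q^{-1}$ is quasiconvex on some ball about each point. Suppose this fails at $q(\bar x)$.

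**Step 1: normalization.** There are pairs of distinct points $x_0,x_1$, arbitrarily close to $\bar x$, such that
$$h(x_0)=h(x_1)<\max_{[q(x_0),q(x_1)]}h\circ q^{-1}.\tag{6}$$
Along a sequence of such pairs tending to $\bar x$, the direction $\operatorname{dir}(x_1-x_0)$ converges to a vector orthogonal to $\nabla h(\bar x)$. After an orthogonal change of the $x$ coordinates, this limit is $e_n$ and
$$\nu_{y,z}(\bar x)=-u,\qquad u=\operatorname{dir}(e_1+\dots+e_{n-1}).$$
Write $x=(x',x_n)$.

Fix $0<\kappa<1/(2\sqrt{2n})$ so small that the following holds. If
$$|\nu_i-e_i|<2\kappa\quad(i<n),\qquad|\nu_n+u|<2\kappa,\tag{7}$$
and $\nu_n+\sum_{i<n}\lambda_i\nu_i=0$, then every $\lambda_i>0$. This is possible because the first $n-1$ components of the equation force each $\lambda_i$ to be close to $1/\sqrt{n-1}$.

Take a compact $K\subset Y$ with $y,z$ in its interior. Let $\mu$ and $N$ be as in Lemma 10. By (D), shrink $N$ so that
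$$|\nu_{w,w'}(x)-\nu_{w,w'}(\bar x)|\le\kappa/4\qquad(x\in N,\ w\ne w'\in K).$$
Now fix a pair satisfying (6) and $|\operatorname{dir}(x_1-x_0)-e_n|<\kappa/4$. Take it in the ball concentric with $N$ of one tenth the radius.

**Step 2: the curves.** For small $\delta>0$, $i<n$ and $|t|\le\kappa$, define $z_i(t)\in\operatorname{int}K$ by
$$P_{\bar x}z_i(t)=P_{\bar x}y+\delta(e_i+te_n).$$
For $t=\kappa$ we have, throughout $N$,
$$\nu_{y,z_i(t)}\cdot\operatorname{dir}(x_1-x_0)\ge\frac{\kappa}{\sqrt{1+\kappa^2}}-\frac\kappa2>0.$$
For $t=-\kappa$ this product is negative. By the intermediate value theorem, some $z_i=z_i(t_i)$ satisfies $h_{y,z_i}(x_0)=h_{y,z_i}(x_1)$. We keep $\delta$ fixed until Step 5.

For $\mathbf w=(w_0,\dots,w_n)\in K^{n+1}$ close to $\mathbf w^0=(y,z_1,\dots,z_{n-1},z)$, put
$$H_i=h_{w_0,w_i},\qquad H'=(H_1,\dots,H_{n-1}).$$
Then $\nu_i=\operatorname{dir}\nabla H_i$ satisfies (7) throughout $N$.

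If $v\ne0$ and $|v_n|\le|v'|$, then $|v_i|>2\kappa|v|$ for some $i<n$. For this $i$, the product $\nabla H_i\cdot v$ has a fixed nonzero sign on $N$. Consequently $\partial H'/\partial x'$ is invertible, and distinct points $x,\tilde x\in N$ with $H'(x)=H'(\tilde x)$ satisfy $|\tilde x'-x'|<|\tilde x_n-x_n|$.

Let $I=[(x_0)_n,(x_1)_n]$, and let $a^0$ be the value of $H'(x_0)$ for $\mathbf w=\mathbf w^0$. By the implicit function theorem, for $(\mathbf w,a)$ near $(\mathbf w^0,a^0)$ there is a unique $C^1$ curve
$$\gamma=\gamma_{\mathbf w,a}:I\to\operatorname{int}N,\qquad\gamma(s)_n=s,\qquad H'(\gamma(s))=a.$$
It has speed at most $\sqrt2$. This keeps it away from $\partial N$ and allows its continuation over all of $I$. The curve depends continuously on $(\mathbf w,a)$. The base curve $\gamma^\delta=\gamma_{\mathbf w^0,a^0}$ joins $x_0$ to $x_1$.

We claim that
$$h\le h(x_0)\quad\text{on }\gamma^\delta.\tag{8}$$
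Suppose not. Then for every $(\mathbf w,a)$ in an open neighbourhood $\mathcal O$ of $(\mathbf w^0,a^0)$, the function $H_n\circ\gamma$ attains its maximum at an interior point $s^*$ of $I$.

**Step 3: these maxima are flat.** At $x^*=\gamma(s^*)$, the gradient $\nabla H_n$ is orthogonal to $\dot\gamma(s^*)$. So it lies in the span of $\nabla H_1,\dots,\nabla H_{n-1}$. By the choice of $\kappa$, a positive combination of $\nabla H_1,\dots,\nabla H_n$ vanishes at $x^*$. Lemma 4 gives
$$\max_{1\le i\le n}\{H_i(x)-H_i(x^*)\}\ge-o(|x-x^*|^2).$$

Fix $\tau>0$ and insert $x=\gamma(s)-\tau(s-s^*)^2u$. For $i<n$ we have $\nabla H_i\cdot u>0$ on $N$. Hence $H_i(x)-H_i(x^*)\le-c_0\tau(s-s^*)^2$, with $c_0>0$. For $s$ near $s^*$, the lower bound must therefore hold with $i=n$. It follows that
$$0\ge H_n(\gamma(s))-H_n(x^*)\ge-(C\tau+o(1))(s-s^*)^2.$$
Since $\tau$ is arbitrary,
$$H_n(\gamma(s))-H_n(\gamma(s^*))=o(|s-s^*|^2).\tag{9}$$

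**Step 4: flat maxima are rare.** Give the parameters $(\mathbf w,a)$ the measure $\mathfrak m=\mu^{\otimes(n+1)}\otimes da$. Then $\mathfrak m(\mathcal O)>0$.

Fix $\varepsilon\in(0,1)$. Divide $I$ into $J$ intervals $[s_j,s_{j+1}]$ of equal length $r\le1$. Let
$$\mathcal O_{J,j}=\{(\mathbf w,a)\in\mathcal O:\ |H_n(\gamma(s_{j+1}))-H_n(\gamma(s_j))|\le\varepsilon r^2\}.$$
By (9), each point of $\mathcal O$ lies in $\bigcup_j\mathcal O_{J,j}$ for all sufficiently large $J$. The constants below do not depend on $\varepsilon$, $J$ or $j$.

For $x\in N$ with $x_n=s_j$, put
$$\Delta(x)=\{\tilde x\in N:\ \tilde x_n=s_{j+1},\ |\tilde x-x|\le2r\}.$$
Let $S(x)$ be the set of $\mathbf w\in K^{n+1}$ for which some $\tilde x\in\Delta(x)$ satisfies
$$|H_i(\tilde x)-H_i(x)|\le\varepsilon r^2\quad\text{for all }1\le i\le n.$$
The set of pairs $(x,\mathbf w)$ with $\mathbf w\in S(x)$ is compact.

The set $\Delta(x)$ has an $\varepsilon r^2$-net of at most $C(\varepsilon r)^{1-n}$ points. The functions $H_i$ are uniformly Lipschitz on $N$, and $|\tilde x-x|\ge r$ on $\Delta(x)$. So for each $\mathbf w\in S(x)$ there is a net point $\tilde x$ with $|H_i(\tilde x)-H_i(x)|\le C\varepsilon r|\tilde x-x|$ for all $i$. Lemma 10 gives
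$$\mu^{\otimes(n+1)}(S(x))\le C(\varepsilon r)^{1-n}(\varepsilon r)^n=C\varepsilon r.$$

If $(\mathbf w,a)\in\mathcal O_{J,j}$, then $a=H'(x)$ and $\mathbf w\in S(x)$ for $x=\gamma(s_j)$. For fixed $\mathbf w$, the map $x'\mapsto H'(x',s_j)$ is uniformly Lipschitz. Fubini's theorem therefore gives
$$\mathfrak m(\mathcal O_{J,j})\le C\int_{N\cap\{x_n=s_j\}}\mu^{\otimes(n+1)}(S(x))\,dx'\le C\varepsilon r.$$
Summing over $j$ and applying Fatou's lemma as $J\to\infty$, we obtain $\mathfrak m(\mathcal O)\le C\varepsilon$. Since $\varepsilon$ is arbitrary, this is a contradiction. So (8) holds.

**Step 5: the limit $\delta\to0$.** Along a subsequence, $\gamma^\delta$ converges uniformly to a curve $\gamma^0$ from $x_0$ to $x_1$, and $\operatorname{dir}(z_i-y)\to\eta_i$ for each $i<n$. By (8), $h\le h(x_0)$ on $\gamma^0$. By (2), each $\ell_i=\eta_i\cdot q$ is constant on $\gamma^0$. By (2) and (7), $\ell_i$ is nondecreasing in $N$ along every unit direction $v$ with $v_i>2\kappa$.

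The vectors $\eta_1,\dots,\eta_{n-1}$ are linearly independent. Indeed, suppose $\sum\alpha_i\eta_i=0$ with $\alpha_j\ne0$. Choose signs $\sigma_i$ with $\sigma_i\alpha_i\ge0$. The unit vectors $v$ with $\sigma_iv_i>2\kappa$ for all $i<n$ form a nonempty open subset of the sphere. Along such directions each $\alpha_i\ell_i$ is nondecreasing, while their sum is zero. So $\ell_j$ is constant on a nonempty open set. This contradicts the openness of $q$.

Thus $q\circ\gamma^0$ lies on a line. It joins $q(x_0)$ to $q(x_1)$, so it covers the segment between them. This contradicts (6). ∎

## 7. Proof of Theorem 2

In case (b), property (3) holds with $\pi(\eta)=\operatorname{dir}(b_{xy}(\bar x,\bar y)\eta)$. So (D) holds by the last assertion of Proposition 7.

Consider case (a). If $n=1$, each $\nu_{y,z}$ is constant, so let $n\ge2$. We bound the curvature of level sets by extending a $c$-segment, as in [LT1, LT2].

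Fix a ball $B\Subset X$ centred at $\bar x$ and a compact $K\subset Y$. There are $\rho>0$ and a compact $K'\subset Y$ such that $\overline B_\rho(P_xy)\subset P_x(K')$ for all $x\in\overline B$ and $y\in K$. Let $\Lambda>0$ bound the Lipschitz constants on $B$ of $\nabla h_{y,w}$, for $y,w\in K'$. Put $a=\Lambda/\rho$.

We claim that for $h=h_{y,z}$ with $y\ne z\in K$, for $x_0\in B$, and for unit $\xi\perp\nabla h(x_0)$,
$$\limsup_{t\to0}\frac{|h(x_0+t\xi)-h(x_0)|}{t^2}\le a\,|\nabla h(x_0)|.\tag{10}$$
This is immediate if $|\nabla h(x_0)|\ge\rho$. Otherwise put $\nu=\nu_{y,z}(x_0)$ and choose $w\in K'$ with $\nabla h_{y,w}(x_0)=\rho\nu$. For $x_t=x_0+t\xi-at^2\nu$ and small $t\neq0$,
$$h_{y,w}(x_t)-h_{y,w}(x_0)\le-a\rho t^2+\tfrac\Lambda2(t^2+a^2t^4)<0.$$
So A3v gives $h(x_t)-h(x_0)\le o(t^2)$. Also $h(x_0+t\xi)=h(x_t)+at^2|\nabla h(x_0)|+o(t^2)$. This proves the upper bound in (10). Exchanging $y$ and $z$ proves the lower bound.

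Now let $x_0\in\frac12B$. Near $x_0$, write the level set $\{h=h(x_0)\}$ as the graph of a $C^{1,1}$ function $\varphi$ over its tangent plane, with $x_0$ as origin. Consider a point $x$ of the graph at which $|\nabla\varphi|\le1$ and $\varphi$ is twice differentiable. For a unit $v\in\mathbb R^{n-1}$ and $\xi=(v,\nabla\varphi\cdot v)$,
$$h(x+t\xi)-h(x)=-\tfrac12t^2D^2\varphi(v,v)\,\partial_nh(x)+o(t^2).$$
Here $|\xi|^2\le2$ and $|\partial_nh|\ge|\nabla h|/\sqrt2$. So (10) gives $\|D^2\varphi\|\le6a$ at almost every point where $|\nabla\varphi|\le1$. Hence $|\nabla\varphi(x')|\le6a|x'|$ on any disc about the origin on which $|\nabla\varphi|\le1$. The implicit function theorem then continues the graph, with these bounds, over a disc whose radius depends only on $a$ and $B$.

Suppose equicontinuity fails at $\bar x$. Then there are $x_k\to\bar x$, $y_k\ne z_k\in K$ and $\varepsilon\in(0,1)$ with
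$$|\nu_{y_k,z_k}(x_k)-\nu_{y_k,z_k}(\bar x)|\ge\varepsilon.$$
By moving $x_k$ towards $\bar x$, we may assume equality.

Dilate the two level graphs of $h_{y_k,z_k}$ through $\bar x$ and $x_k$ by the factor $|x_k-\bar x|^{-1}$ about $\bar x$. By the uniform bounds, along a subsequence they converge locally in $C^1$ to two hyperplanes. The unit normals of these hyperplanes are at distance $\varepsilon\in(0,1)$, so they are not parallel. Therefore the two graphs meet transversally for large $k$. This is impossible, because at a common point both are orthogonal to $\nabla h_{y_k,z_k}$. ∎

## 8. Proof of Theorem 3

### Part (a)

Fix $(\bar x,\bar y)$, and let $\pi$ be the map of Proposition 7. Let $\omega$ be the corresponding map for the dual cost, so that
$$\omega(\xi)=\lim_{t\downarrow0}\operatorname{dir}\big(Q_{\bar y}(\bar x+t\xi)-Q_{\bar y}\bar x\big).$$
Both maps are odd. A diagonal argument in (3) shows that they are continuous, jointly in the base point and the direction. They map onto the sphere because $P_{\bar x}$ and $Q_{\bar y}$ are open and have continuous inverses.

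By (4) and the continuity of $\omega$, the inequality $\pi(\eta)\cdot\xi\ge0$ implies $\eta\cdot\omega(\xi)\ge0$. Duality gives the converse. Since $\omega$ is onto, $\pi(\eta)$ determines the closed hemisphere centred at $\eta$. Hence $\pi$ is injective. Being odd, it sends nonparallel vectors to nonparallel vectors.

We next show that $\pi$ is induced by a linear map. Set
$$F_k(v)=\frac{P_{\bar x}(\bar y+v/k)-P_{\bar x}\bar y}{|P_{\bar x}(\bar y+e_1/k)-P_{\bar x}\bar y|}.$$
By (3), $\operatorname{dir}(F_k(v)-F_k(u))\to\pi(\operatorname{dir}(v-u))$ for $u\ne v$.

If $u,v,w$ are not collinear, the side directions of the triangle $F_k(u),F_k(v),F_k(w)$ have pairwise nonparallel limits. So if two vertices converge to distinct points, the third converges to a point distinct from both. Apply this first with the vertices $0,e_1$, and then with $0,e_2$. We find that $F_k$ converges pointwise to a map $F$ with $F(0)=0$. For $v\ne0$, the vector $F(v)$ is a positive multiple of $\pi(\operatorname{dir}v)$, and $F(u+v)-F(u)$ is a multiple of $F(v)$.

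For independent $u,v$ we therefore have
$$F(u+v)=F(u)+\alpha F(v)=F(v)+\beta F(u).$$
Since $F(u)$ and $F(v)$ are independent, $\alpha=\beta=1$. For dependent nonzero $u,v$, choose $w$ off their line. Then
$$F(u+v)+F(w)=F(u+v+w)=F(u)+F(v)+F(w).$$
So $F$ is additive. For $v\neq0$ we can write $F(tv)=\alpha(t)F(v)$, where $\alpha$ is additive, positive for $t>0$, and $\alpha(1)=1$. Hence $\alpha(t)=t$. Thus $F$ is linear and invertible.

Put $M(\bar x,\bar y)=F/\|F\|$. Then
$$\pi_{\bar x,\bar y}(\eta)=\operatorname{dir}(M(\bar x,\bar y)\eta).\tag{11}$$
Suppose a matrix $M'$ sends each $\eta$ to a nonnegative multiple of $M\eta$. Then every nonzero vector is an eigenvector of $M^{-1}M'$, so $M'=\lambda M$ with $\lambda\ge0$. This applies to $DP_{\bar x}(\bar y)$ when it exists. By joint continuity of $\pi$, it also applies to every limit of $M(x_k,y_k)$ as $(x_k,y_k)\to(\bar x,\bar y)$. Such a limit has norm 1, so $M$ is continuous.

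Finally, let $\varepsilon>0$. By (3), (11) and compactness of the sphere, the maps $M(\bar x,\bar y)^{-1}P_x$ are $\varepsilon$-straight on a fixed neighbourhood of $\bar y$, for all $x$ near $\bar x$. Their inverses are $\varepsilon$-straight on a fixed ball about $M(\bar x,\bar y)^{-1}P_{\bar x}\bar y$. Lemma 9 gives the Sobolev bounds. The statements for $Q_y$ follow by duality. ∎

### Part (b)

By Theorems 1 and 2, both (L) and (L\*) hold. So part (a), inequality (10) and their duals are available. Let $E=b_{xy}\in L^\infty_{\rm loc}$.

Fix $(\bar x,\bar y)$. Choose small balls $U\ni\bar x$, $V\ni\bar y$ and $W\Subset W'$ such that $P_x(V)\subset W$ and $\overline{W'}\subset P_x(Y)$ for $x\in\overline U$. By part (a) and (5), every Borel function $\varphi\ge0$ satisfies
$$\int_V\varphi(P_xy)\,dy\le\int_W\varphi\,|\det DP_x^{-1}|\le C\|\varphi\|_{L^2(W)}\qquad(x\in U).\tag{12}$$

By the theorems of Rademacher and Fubini, for almost every $x\in U$ the Hessian $b_{xx}(x,y)$ exists for almost every $y$. Fix such an $x$. Since $P_x$ is locally Lipschitz, the symmetric matrix
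$$A(p)=b_{xx}(x,P_x^{-1}p)$$
is defined for almost every $p\in W'$. It is bounded independently of $x$. At any two points where it is defined, (10) gives
$$|(A(p')-A(p))\xi\cdot\xi|\le C|p'-p|\qquad\text{for unit }\xi\perp p'-p.$$

The mollifications $A_\delta$ therefore satisfy $\mathcal KA_\delta\le C$. Lemma 8 with a cutoff bounds $A$ in $W^{1,s}(W)$ for every $s<\infty$, independently of $x$. By (12),
$$A_\delta\circ P_x\to A\circ P_x,\qquad(DA_\delta)\circ P_x\to(DA)\circ P_x$$
in every $L^s(V)$. So the chain rule holds for $b_{xx}(x,\cdot)=A\circ P_x$, and
$$|D_yb_{xx}(x,\cdot)|\le\big(|DA|\circ P_x\big)\,|E(x,\cdot)|.$$
By (12), the first factor on the right is bounded in $L^s(V)$ independently of $x$.

As distributions, $D_xE$ and $D_yb_{xx}$ have the same components. The dual argument controls $D_yE$. Hence $E\in W^{1,s}(U\times V)$ for every $s<\infty$, and
$$|DE|\le g\,|E|\quad\text{a.e.},\qquad\text{where }g\in\bigcap_{s<\infty}L^s(U\times V).\tag{13}$$
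By Morrey's inequality, $E$ has a representative that is locally $C^{0,\alpha}$ for every $\alpha<1$. Being continuous, it is the classical derivative $b_{xy}$.

By (13), $|D\log(|E|^2+\varepsilon)|\le2g$ for every $\varepsilon>0$. Morrey's inequality with $s>2n$ bounds the oscillation of $\log(|E|^2+\varepsilon)$ on a fixed ball about $(\bar x,\bar y)$, independently of $\varepsilon$. If $E(\bar x,\bar y)=0$, letting $\varepsilon\to0$ shows that $E$ vanishes on that ball. This contradicts the injectivity of $P_{\bar x}$.

So $E(\bar x,\bar y)\ne0$. By part (a), it is a positive multiple of the invertible matrix $M(\bar x,\bar y)$. ∎
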